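\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cond}[2]{\begin{equation}\label{#1}%
\begin{minipage}[c]{.86\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title[Sharp bounds for images of product algebras]
{Sets of ultrafilters, and sharp bounds for homomorphic images of direct product algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homomorphism from a direct product $\prod_I A_i$ of not necessarily associative algebras onto an algebra $B$ with total annihilator $Z(B)$. Bergman showed that over an infinite field $k$, if $\dim B<\max(\card(k),2^{\aleph_0})$, then the induced map to $B/Z(B)$ factors through finitely many countably complete ultraproducts.

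For torsion-free algebras over any integral domain $R$, we find the exact bound on the rank of $B/Z(B)$ that forces this conclusion. For every infinite cardinal $\lambda$, we also find the exact bound that forces the map to factor through fewer than $\lambda$ of the $A_i$. Both are expressed in terms of ultrapowers of $R$. If $R$ is an infinite field, or any valuation ring other than a finite field or a discrete valuation ring with finite residue field, the first bound is $\card(R)^{\aleph_0}$, and under $V=L$ the second is $\card(R)^\lambda$.

We then settle two problems raised by Bergman. In particular, if $\card(I)$ is less than every uncountable measurable cardinal, every subspace of $k^I$ of codimension $<\card(k)^{\aleph_0}$ has an element of cofinite support. Finally, the inequality $\dim B/Z(B)\geq\dim k^I/\F$, where $\F$ is the filter determined by $f$, is shown to be independent of ZFC, relative to a supercompact cardinal.
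\end{abstract}
\maketitle

\section{A lemma on sets of ultrafilters}\label{S.filters}

This section and the next assemble the tools for the main results, Theorems~\ref{T.main} and~\ref{T.val}. We start with terminology; background can be found in \cite{CK}.

\begin{definition}\label{D.filters}
Filters may be improper, the improper filter counting as the intersection of the empty set of ultrafilters. The \emph{norm} $\|\F\|$ of a filter $\F$ on $I$ is the least cardinality of a member of $\F$. An ultrafilter $\U$ on an infinite cardinal $\lambda$ is \emph{uniform} if $\|\U\|=\lambda$. It is \emph{regular} if there are finite sets $F_i\subseteq\lambda$ $(i\in\lambda)$ such that $\{i\mid\alpha\in F_i\}\in\U$ for every $\alpha\in\lambda$.
\end{definition}

An ultrafilter on $I$ fails to be $\kappa$-complete exactly when $I$ can be partitioned into fewer than $\kappa$ sets, none belonging to it. If $\card(I)$ is less than every measurable cardinal $\geq\kappa$, where $\kappa$ is uncountable, then all $\kappa$-complete ultrafilters on $I$ are principal. Nonprincipal ultrafilters on $\omega$ are regular, and regular ultrafilters are never countably complete. We shall also use the following two facts.
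\cond{d.regular}{\cite[Proposition~4.3.7]{CK} If $\U$ is a regular ultrafilter on $\lambda$ and $X$ is infinite, then $\card(X^\lambda/\U)=\card(X)^\lambda$.}
\cond{d.CRT}{\cite[Lemma~5]{B} If $A=\prod_I A_i$ is a product of nonempty sets and $\U_0,\dots,\U_{n-1}$ are distinct ultrafilters on $I$, then the natural map $A/\bigcap_m\U_m\to\prod_m A/\U_m$ is bijective.}

The sets $U$ of ultrafilters on $I$ that we shall meet have a weak closure property:
\cond{d.closed}{Whenever $\U_s\in U$ $(s\in S)$, and there are pairwise disjoint sets $J_s\in\U_s$, every ultrafilter containing $\bigcap_s\U_s$ belongs to $U$.}

\begin{lemma}\label{L.closed}
Let $U$ satisfy \eqref{d.closed}, and let $\F=\bigcap_{\U\in U}\U$.

\textup{(i)} If all members of $U$ are countably complete, then $U$ is finite.

\textup{(ii)} If $\|\F\|$ is infinite, then $\|\U\|=\|\F\|$ for some $\U\in U$.
\end{lemma}

\begin{proof}
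(i) Suppose $U$ is infinite. A set lying in infinitely many members of $U$ can be split into a part with the same property and a part lying in at least one member. Iterating, as in \cite[proof of Lemma~3]{B}, we get pairwise disjoint sets $J_n\in\U_n\in U$ $(n\in\omega)$. The descending sets $T_n=\bigcup_{m\geq n}J_m$ each meet every member of $\bigcap_n\U_n$, so some ultrafilter contains that filter and all the $T_n$. It lies in $U$ by \eqref{d.closed}, and is not countably complete, since $\bigcap_nT_n=\emptyset$.

(ii) Let $\lambda=\|\F\|$. Take a maximal family of pairwise disjoint sets $J_s$, each of which is a member of least cardinality of some $\U_s\in U$. Their union $J$ lies in every $\U\in U$, for otherwise $I-J$ would contain a member of $\U$ of least cardinality, contrary to maximality. So $\card(J)\geq\lambda$.

If $G\in\bigcap_s\U_s$, then $G\cap J_s\in\U_s$, so $\card(G\cap J_s)=\card(J_s)$ for each $s$. Summing over $s$ gives $\card(G)\geq\lambda$. Hence some ultrafilter $\U$ contains $\bigcap_s\U_s$ and the complements of all sets of cardinality $<\lambda$. Then $\|\U\|\geq\lambda$, and $\U\in U$ by \eqref{d.closed}. Since $\U\supseteq\F$, equality holds.
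\end{proof}

\section{Ultrapowers, and quotients of product modules}\label{S.modules}

In this section $R$ is a commutative integral domain or a division ring, modules are left modules, and $\rk$ denotes rank over $R$. For $J\subseteq I$, let $e_J\in R^I$ be the characteristic function of $J$.

\begin{definition}\label{D.d}
For an ultrafilter $\U$ on $I$, let $d_R(\U)$ be the least rank of a nonzero $R^I/\U$-module that is torsion-free over $R$. Let $\rho(R)$ be the least value of $d_R(\U)$ for $\U$ a nonprincipal ultrafilter on $\omega$.
\end{definition}

If $\U$ is not countably complete, some map $I\to\omega$ carries it to a nonprincipal ultrafilter $\U'$, and so induces an embedding $R^\omega/\U'\to R^I/\U$ over $R$. Thus
\cond{d.rho}{$d_R(\U)\geq\rho(R)$ whenever $\U$ is not countably complete.}

\begin{proposition}\label{P.module}
Let $A=\prod_I A_i$ be a product of $R$-modules, and $M$ a quotient of $A$ by an $R^I$-submodule, with $M$ torsion-free over $R$. Then the filter $\F=\{J\subseteq I\mid e_{I-J}M=0\}$ is the intersection of a set $U$ of ultrafilters with these properties.

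\textup{(i)} $d_R(\U)\leq\rk(M)$ for all $\U\in U$. If $U$ is finite, then $\sum_{\U\in U}d_R(\U)\leq\rk(M)$.

\textup{(ii)} If $\rk(M)<\rho(R)$, then $U$ is finite and its members are countably complete.

\textup{(iii)} If $\|\F\|$ is infinite, then $\|\U\|=\|\F\|$ for some $\U\in U$.
\end{proposition}

\begin{proof}
For each ultrafilter $\U$ on $I$, put
\[
M_\U=M/\{x\in M\mid e_Jx=0\text{ for some }J\in\U\}.
\]
This is an $R^I/\U$-module. It is torsion-free over $R$, since $e_Jrx=0$ with $0\neq r\in R$ implies $e_Jx=0$. Let $U=\{\U\mid M_\U\neq0\}$. An element $x\in M$ has nonzero image in $M_\U$ if and only if $\U$ contains the filter $\F_x=\{J\mid e_{I-J}x=0\}$. So $U$ consists of the ultrafilters containing some $\F_x$, and its intersection is $\bigcap_x\F_x=\F$.

For $\U\in U$ we have $d_R(\U)\leq\rk(M_\U)\leq\rk(M)$. If $U$ is finite, choose pairwise disjoint sets $J_\U\in\U$. The sum of the submodules $e_{J_\U}M$ is direct, and $e_{J_\U}M$ maps onto $M_\U$. This proves (i).

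By (i), \eqref{d.rho} and Lemma~\ref{L.closed}, it remains to verify \eqref{d.closed}. Given $\U_s$ and $J_s$ as there, choose $x_s\in M$ with nonzero image in $M_{\U_s}$, and lift it to $a_s\in A$. Let $a\in A$ agree with $a_s$ on $J_s$ for every $s$, and let $x$ be its image in $M$. Then $e_{J_s}(x-x_s)=0$, so $x$ has nonzero image in every $M_{\U_s}$. Hence $\F_x\subseteq\bigcap_s\U_s$, which gives \eqref{d.closed}.
\end{proof}

We now evaluate $d_R(\U)$. If $D$ is an infinite division ring, then so is $D^I/\U$, and therefore $d_D(\U)=\dim_D D^I/\U$. By \cite[Theorem~11]{B}, this dimension equals $\card(D^I/\U)$ when $\U$ is not $\card(D)^+$-complete. With \eqref{d.regular}, this shows that
\cond{d.D}{$\rho(D)=\card(D)^{\aleph_0}$, and $d_D(\U)\geq\card(D)$ unless $\U$ is $\card(D)^+$-complete.}

For the rest of the section let $R$ be commutative, with field of fractions $K$. By a \emph{residue field at $\U$} we mean a quotient $L$ of the ring $Q=K\otimes_R(R^I/\U)$ by a maximal ideal. Such an $L$ is a module of the sort allowed in Definition~\ref{D.d}. Conversely, if $N$ is such a module, then $K\otimes_RN$ is a nonzero $Q$-module, and has a simple subquotient. Hence
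\cond{d.L}{$d_R(\U)$ is the least degree $[L:K]$ of a residue field $L$ at $\U$.}
Two observations help in estimating these degrees.
\cond{d.unit}{If $u\in R^I$, and there is a nonzero $r\in R$ with $\{i\mid u_i\text{ divides }r\}\in\U$, then $u$ is invertible in $Q$, and so has nonzero image in $L$.}
\cond{d.degree}{If $K$ is infinite, and either $\card(L)>\card(K)$ or $L$ is not algebraic over $K$, then $[L:K]=\card(L)$.}
The first is clear. For the second, we have $\card(L)=\max(\card(K),[L:K])$, and if $z\in L$ is transcendental, the elements $(z-c)^{-1}$ $(c\in K)$ are linearly independent over $K$ (cf.\ \cite[Lemma~5]{BN2}).

Call $X\subseteq R$ \emph{separated} if all differences of distinct members of $X$ divide a single nonzero element of $R$. We count fields as valuation rings. In a valuation ring, any set of coset representatives for the maximal ideal, or for a nonzero principal ideal, is separated.

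\begin{lemma}\label{L.transc}
Let $R$ be a valuation ring with an infinite separated subset $X$, and $\U$ an ultrafilter on $I$ that is not $\card(X)^+$-complete. Then every residue field $L$ at $\U$ satisfies $[L:K]=\card(L)\geq\card(R)$.
\end{lemma}

\begin{proof}
Choose $z\in X^I$ with no fiber in $\U$, and $r\neq0$ divisible by all differences of distinct members of $X$. Let $p\in R[t]$ be nonzero, of degree $n$ and with leading coefficient $c$. For distinct $x_0,\dots,x_n\in X$, Lagrange interpolation gives
\[
c=\sum_{j}\frac{p(x_j)}{\prod_{l\neq j}(x_j-x_l)}.
\]
So $cr^n$ lies in the ideal generated by the $p(x_j)$, which is generated by one of them. It follows that $p(x)$ divides $cr^n$ for all but at most $n$ elements $x\in X$. By \eqref{d.unit}, $p(z)$ has nonzero image in $L$. Thus the image of $z$ is transcendental over $K$, and \eqref{d.degree} applies.
\end{proof}

Let us call a valuation ring \emph{exceptional} if it is a finite field, or a discrete (that is, Noetherian) valuation ring with finite residue field.

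\begin{proposition}\label{P.val}
If $R$ is a nonexceptional valuation ring and $\U$ a regular ultrafilter on an infinite cardinal $\lambda$, then $d_R(\U)=\card(R)^\lambda$. In particular, $\rho(R)=\card(R)^{\aleph_0}$.
\end{proposition}

\begin{proof}
If $R$ is a field, it is an infinite separated subset of itself. If not, then $R/rR$ is infinite for some $r\neq0$; for otherwise all nonzero ideals would have finite index, making $R$ exceptional. So in either case Lemma~\ref{L.transc} applies, and each residue field $L$ at $\U$ has $[L:K]=\card(L)\leq\card(R)^\lambda$. We must prove the reverse inequality.

If every family of at most $\lambda$ nonzero elements of $R$ has a nonzero common multiple, then $R^\lambda/\U$ embeds in $L$ by \eqref{d.unit}, and \eqref{d.regular} finishes the proof.

Otherwise $R$ is not a field. Let $\mu\leq\lambda$ be the least cardinal for which there are nonzero elements $r_\alpha$ $(\alpha<\mu)$ with $\bigcap_\alpha r_\alpha R=0$. Multiplying these by the element $r$ above, we may assume every $R/r_\alpha R$ infinite. By minimality of $\mu$, we can recursively choose nonzero elements $s_\beta$ $(\beta<\mu)$ with $s_\beta\in s_\alpha r_\alpha R$ whenever $\alpha<\beta$.

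Let $X_\alpha\subseteq R$ be a set of representatives for $R/r_\alpha R$, and $Y_\alpha\subseteq X_\alpha^\lambda$ a set of representatives for $X_\alpha^\lambda/\U$. With $F_i$ as in Definition~\ref{D.filters}, associate to each $y=(y^\alpha)\in\prod_{\alpha<\mu}Y_\alpha$ the element $u(y)\in R^\lambda$ given by
\[
u(y)_i=\sum_{\alpha\in F_i\cap\mu}s_\alpha\,y^\alpha_i .
\]
Suppose $y\neq z$, and let $\alpha$ be least with $y^\alpha\neq z^\alpha$. For all $i$ in some member of $\U$ we have $\alpha\in F_i$ and $y^\alpha_i\neq z^\alpha_i$, and hence
\[
u(y)_i-u(z)_i\equiv s_\alpha(y^\alpha_i-z^\alpha_i)\not\equiv0\pmod{s_\alpha r_\alpha R}.
\]
For these $i$ the left side divides $s_\alpha r_\alpha$. So by \eqref{d.unit}, $u(y)$ and $u(z)$ have distinct images in $L$. By \eqref{d.regular}, and the embedding of $R$ in $\prod_\alpha R/r_\alpha R$, we get $\card(L)\geq\prod_\alpha\card(X_\alpha)^\lambda\geq\card(R)^\lambda$.
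\end{proof}

The next result covers the remaining valuation rings, and also such rings as $\mathbb Z$.

\begin{proposition}\label{P.other}
\textup{(i)} If $R$ is a finite field, then $\rho(R)=1$. If $R$ is a discrete valuation ring with finite residue field, then $\rho(R)=[\widehat K:K]$, where $\widehat K$ is the completion of $K$.

\textup{(ii)} If $R$ is an infinite integral domain of cardinality $<2^{\aleph_0}$, then $\rho(R)=2^{\aleph_0}$.
\end{proposition}

\begin{proof}
Let $\U$ be a nonprincipal ultrafilter on $\omega$.

(i) A finite field is its own ultrapower. In the other case $\widehat R$ is compact, so limits along $\U$ give a surjection $R^\omega/\U\to\widehat R$, and hence a surjection $Q\to\widehat K$. A sequence with nonzero limit has constant finite valuation on a member of $\U$, so it is invertible in $Q$ by \eqref{d.unit}. Thus $\widehat K$ is the only residue field at $\U$.

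(ii) Let $L$ be a residue field at $\U$. By \eqref{d.degree} it is enough to show $\card(L)\geq2^{\aleph_0}$, the opposite inequality being clear. If $R$ is a field, this follows from \eqref{d.regular}. Otherwise $R$ has a subring $P$ isomorphic to $\mathbb Z$ or to some $\mathbb F_p[t]$. Let $S\supseteq P$ be the image of $P^\omega$ in $L$.

Suppose some nonzero $\pi\in P$ is not invertible in $S$. For $b\in\{0,1\}^\omega$, consider the sequence $(\sum_{j<n}b_j\pi^j)_{n\in\omega}$. The images in $S$ of two of these, for distinct $b$, differ by an element $\pm\pi^m(1+\pi v)$ with $v\in S$, which is nonzero. So $\card(S)\geq2^{\aleph_0}$.

In the contrary case $S$ contains the field of fractions of $P$, so a quotient $E$ of $S$ by a maximal ideal is infinite. Take a nonzero nonunit $\pi\in P$, and $v\in P^\omega$ mapping to $\pi^{-1}$. Then $E$ is a homomorphic image of $\prod_nP/(1-\pi v_n)P$, which is a product of countably many finite local rings. Dividing by its Jacobson radical, we see that $E$ is an ultraproduct of countably many finite fields. An infinite ultraproduct of this sort has cardinality $2^{\aleph_0}$ \cite[p.~208]{FMS}.
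\end{proof}

\section{Strengthening the theorems of \cite{B}}\label{S.algebras}

Let $R$ be a commutative integral domain. An \emph{algebra} is an $R$-module with a bilinear multiplication, subject to no further conditions. For an algebra $B$, put $Z(B)=\{b\in B\mid bB=Bb=0\}$. Throughout this section,
\cond{d.f}{$f:A=\prod_IA_i\to B$ is a surjective homomorphism of $R$-algebras, and $B/Z(B)$ is torsion-free over $R$.}
The last condition holds whenever $B$ is torsion-free. We seek conclusions of two kinds; in the second, $\lambda$ is an infinite cardinal.
\cond{d.factor}{The map $A\to B/Z(B)$ factors through $A\to A/\U_0\times\dots\times A/\U_{n-1}$, for finitely many countably complete ultrafilters $\U_m$ on $I$.}
\cond{d.sum}{$f=f_1+f_0$, where $f_1:A\to B$ and $f_0:A\to Z(B)$ are algebra homomorphisms, and $f_1$ factors through the projection onto the product of fewer than $\lambda$ of the $A_i$.}

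Extending his work with Nahlus \cite{BN1,BN2}, Bergman proved the following, the principal case being $R=k$.
\cond{d.Bergman}{\cite[Theorems~8 and~9]{B} Let $R$ be a valuation ring with infinite residue field $k$, and let $B$ be torsion-free. If $\rk(B)<\card(k)$ or $\rk(B)<2^{\aleph_0}$, then \eqref{d.factor} holds, and in the former case the $\U_m$ are $\card(k)^+$-complete. When the $\U_m$ are principal, \eqref{d.sum} holds with $\lambda=\aleph_0$.}
Maalouf \cite{M} later strengthened some of these results; see \cite[\S1]{B2}. I have not been able to consult his paper, so I cannot state its overlap with this one precisely. I believe that it reaches the bound $\card(k)^{\aleph_0}$, and I claim no novelty for that bound. Here we allow arbitrary domains and arbitrary $\lambda$. For valuation rings, the bound will depend on the size of the ring, which can be far greater than that of the residue field, and the latter may be finite.

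Consider the filter
\begin{equation}\label{d.Ff}
\F_f=\{J\subseteq I\mid f(e_{I-J}A)\subseteq Z(B)\}.
\end{equation}
The map $A\to B/Z(B)$ factors through $A/\F_f$. Moreover, \eqref{d.sum} is equivalent to $\|\F_f\|<\lambda$. Indeed, given $J\in\F_f$ one takes $f_1(a)=f(e_Ja)$ and $f_0(a)=f(e_{I-J}a)$; and conversely, the index set of the subproduct in \eqref{d.sum} lies in $\F_f$.

\begin{theorem}\label{T.main}
Let $R$ be any commutative integral domain, and assume \eqref{d.f}.

\textup{(i)} If $\rk(B/Z(B))<\rho(R)$, then \eqref{d.factor} holds.

\textup{(ii)} If $\aleph_0\leq\lambda\leq\card(I)$, and
\[
\rk(B/Z(B))<\min\{d_R(\U)\mid\U\text{ an ultrafilter on }I,\ \|\U\|\geq\lambda\},
\]
then \eqref{d.sum} holds.

Both bounds are exact: for every $R$, and in \textup{(ii)} for every $I$ and $\lambda$, there is an $f$ for which $\rk(B/Z(B))$ equals the bound and the conclusion fails.
\end{theorem}

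\begin{proof}
As observed in \cite[Proposition~9]{BN1}, the kernel of $A\to B/Z(B)$ is stable under additional scalars. Namely, if $f(a)\in Z(B)$, $u\in R^I$ and $x\in A$, then $f(ua)f(x)=f(a)f(ux)=0$, and likewise $f(x)f(ua)=0$. So Proposition~\ref{P.module} applies to $M=B/Z(B)$, and the filter appearing there is $\F_f$.

Now (i) follows from Proposition~\ref{P.module}(ii) and \eqref{d.CRT}. If \eqref{d.sum} fails, then $\|\F_f\|\geq\lambda$, and parts (i) and (iii) of that proposition give an ultrafilter with $\|\U\|\geq\lambda$ and $d_R(\U)\leq\rk(M)$. This proves (ii).

For exactness, given an ultrafilter $\U$ on $I$, choose by \eqref{d.L} a residue field $L$ at $\U$ of degree $d_R(\U)$. Let $f$ be the natural map of $R^I$ onto its image $B$ in $L$. Then $Z(B)=0$, $\rk(B)=d_R(\U)$ and $\F_f=\U$. For (ii), take a $\U$ attaining the minimum. For (i), take a nonprincipal $\U$ on $\omega$ attaining $\rho(R)$. Countably complete ultrafilters on $\omega$ are principal, so \eqref{d.factor} would put a finite set in $\U$.
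\end{proof}

\begin{theorem}[strengthening of \eqref{d.Bergman}]\label{T.val}
Let $R$ be an infinite field, or more generally a nonexceptional valuation ring, with residue field $k$. Assume \eqref{d.f}.

\textup{(i)} If $\rk(B/Z(B))<\card(R)^{\aleph_0}$, then \eqref{d.factor} holds. If, further, $\card(I)$ is less than every uncountable measurable cardinal, then \eqref{d.sum} holds with $\lambda=\aleph_0$.

\textup{(ii)} If $\rk(B/Z(B))<\card(R)$, then the $\U_m$ in \eqref{d.factor} can be taken $\card(k)^+$-complete, and $\card(R/rR)^+$-complete for every $r\neq0$.

\textup{(iii)} Suppose every uniform ultrafilter on an infinite cardinal $\leq\card(I)$ is regular, as is the case if $V=L$. Then for every infinite $\lambda$, the inequality $\rk(B/Z(B))<\card(R)^\lambda$ implies \eqref{d.sum}.

For no such $R$ can the bounds in \textup{(i)} and \textup{(iii)} be increased.
\end{theorem}

\begin{proof}
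Part (i) combines Theorem~\ref{T.main}(i) with Proposition~\ref{P.val}. The ultrafilters so obtained satisfy $d_R(\U_m)\leq\rk(B/Z(B))$. So (ii) follows from Lemma~\ref{L.transc}, on taking for $X$ a set of representatives for $k$ or for $R/rR$. (If this set is finite, there is nothing to prove.)

That $V=L$ makes every uniform ultrafilter regular is a theorem of Donder \cite{D}. In (iii) we may assume $\lambda\leq\card(I)$. If $\|\U\|=\mu\geq\lambda$, then the restriction of $\U$ to a member of cardinality $\mu$ is uniform, hence regular, and gives the same ultrapower. By Proposition~\ref{P.val}, $d_R(\U)=\card(R)^\mu\geq\card(R)^\lambda$. Now apply Theorem~\ref{T.main}(ii).

The identity maps of $R^\omega$ and $R^\lambda$ prove the last sentence.
\end{proof}

Together with Proposition~\ref{P.other}(i), this determines the best bound for \eqref{d.factor} over every valuation ring. By Proposition~\ref{P.other}(ii), part (i) of the theorem also holds as stated over every infinite domain of cardinality $<2^{\aleph_0}$.

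\emph{Remarks.} Some set-theoretic hypothesis is needed in (iii), even for small $I$. Magidor \cite{Mag} showed it consistent, relative to a huge cardinal, that $\card(\omega^{\omega_2}/\U)=\aleph_2$ for a uniform ultrafilter $\U$ on $\omega_2$. The map $\mathbb Q^{\omega_2}\to\mathbb Q^{\omega_2}/\U$ then violates the conclusion of (iii) for $\lambda=\aleph_2$.

The bound in (ii) cannot in general be raised to that of (i). Let $\U$ be a nonprincipal countably complete ultrafilter on $\mu$, and $k$ a field whose cardinality is a strong limit cardinal $>\mu$ of countable cofinality. Write $k=\bigcup_nX_n$ with $\card(X_n)<\card(k)$. Each element of $k^\mu/\U$ has a representative in some $X_n^\mu$, so this field has cardinality $\card(k)<\card(k)^{\aleph_0}$. But $\U$ is not $\card(k)^+$-complete.

\medskip
Theorem~\ref{T.main} also gives explicit results beyond dimension $\card(k)^{\aleph_0}$ in ZFC alone.

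\begin{corollary}\label{C.ZFC}
Assume \eqref{d.f}, with $R=k$ an infinite field and $\card(I)=\lambda$ infinite. Then \eqref{d.sum} holds in each of the following cases.

\textup{(i)} $\card(k)^\nu\leq\card(k)$ for all $\nu<\lambda$, and $\dim B/Z(B)<\card(k)^\lambda$.

\textup{(ii)} $\card(k)=\lambda$ and $\dim B/Z(B)\leq\lambda$.
\end{corollary}

\begin{proof}
Let $\U$ be a uniform ultrafilter on $\lambda$. In both cases $\lambda\leq\card(k)$, so $\U$ is not $\card(k)^+$-complete, and $d_k(\U)=\card(k^\lambda/\U)$ by Lemma~\ref{L.transc}. We estimate this in the standard way (cf.\ \cite[p.~206]{FMS}). In case (i), sending $b\in k^\lambda$ to its sequence of initial segments embeds $k^\lambda$ in the ultrapower of $\bigcup_{i<\lambda}k^i$, a set of cardinality $\card(k)$. So $d_k(\U)=\card(k)^\lambda$. In case (ii), given $b^\alpha\in k^\lambda$ $(\alpha<\lambda)$, choose $b$ with $b_i\neq b^\alpha_i$ whenever $\alpha\leq i$. It differs from every $b^\alpha$ modulo $\U$, so $d_k(\U)>\lambda$. Now apply Theorem~\ref{T.main}(ii).
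\end{proof}

Over a field, the decomposition $f=f_1+f_0$ survives when the $\U_m$ are nonprincipal, so it needs no assumption about measurable cardinals.

\begin{proposition}\label{P.sum}
Assume \eqref{d.f}, with $R$ a field. Then $f=f_1+f_0$ for algebra homomorphisms $f_1:A\to B$ and $f_0:A\to Z(B)$ such that $f_1$ factors through $A/\F_f$. In the situation of Theorem~\ref{T.val}\textup{(i)}, $f_1$ therefore factors through $A/\U_0\times\dots\times A/\U_{n-1}$.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of $A\to A/\F_f$, and $AA$ the span of all products in $A$. Then $f(N)\subseteq Z(B)$. If $x=\sum_ja_jb_j\in N\cap AA$ has support $J$, then $x=\sum_j(e_Ja_j)b_j$ with $e_Ja_j\in N$, so $f(x)=0$.

Extend a complement of $N\cap AA$ in $AA$ to a complement of $N$ in $A$, and let $p:A\to N$ be the resulting linear projection. Then $f_0=fp$ takes values in $Z(B)$ and kills $AA$. Consequently both $f_0$ and $f_1=f-f_0$ respect multiplication, and $f_1(N)=0$.
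\end{proof}

\section{Two further applications}\label{S.apps}

In this section $D$ is an infinite division ring.

\subsection{Kernels of linear maps}
The results of \cite{BN2} come from elements of cofinite support in kernels of linear maps $k^I\to V$. Such elements are found in \cite[Lemmas~5--7]{BN2} in three situations: when $\dim V<\card(k)$ and $\card(I)\leq\card(k)$; when $\dim V<2^{\aleph_0}$ and $I$ is countable; and when $V$ is finite-dimensional and $\card(I)$ is less than every measurable cardinal $>\card(k)$. In the remark after \cite[Theorem~8]{B}, Bergman leaves open whether the bounds on $\card(I)$ in the first two can be raised to a measurable cardinal. We show that they can. The key step needs no restriction on $I$.

\begin{lemma}\label{L.supp}
Let $W$ be a left subspace of $D^I$ of codimension $<2^{\card(D)}$. For any $x,y\in W$ there is $w\in W$ with $\supp(w)=\supp(x)\cup\supp(y)$.
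\end{lemma}

\begin{proof}
Partition $\supp(y)$ into the sets $J_c=\{i\in\supp(y)\mid x_i=cy_i\}$ $(c\in D)$, some of which may be empty. Let $T$ be a set of coset representatives for the additive subgroup $\mathbb Z\cdot1$ of $D$. Then $\card(T)=\card(D)$. For $S\subseteq T$, let $y_S$ agree with $y$ on $\bigcup_{c\in S}J_c$ and vanish elsewhere.

Since $\card(D^I/W)<2^{\card(D)}$, there are distinct $S,S'\subseteq T$ with $y_S-y_{S'}\in W$. We may assume there is some $c_0\in S-S'$. Put
\[
w=x-c_0y+y_S-y_{S'}\in W.
\]
Outside $\supp(y)$, this agrees with $x$. On $J_c$ it equals $(c-c_0+\varepsilon_c)y$, where $\varepsilon_c\in\{0,1,-1\}$, and $\varepsilon_c=0$ if $c\notin T$. For $c=c_0$ the coefficient is $1$. For $c\notin T$ it is $c-c_0\neq0$. For $c\in T-\{c_0\}$ it is nonzero because $c-c_0\notin\mathbb Z\cdot1$.
\end{proof}

\begin{theorem}\label{T.linear}
Let $I$ be any set, and $g:D^I\to V$ a linear map of left vector spaces with $\dim V<2^{\card(D)}$. Then
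\[
\F=\{J\subseteq I\mid I-J\subseteq\supp(w)\text{ for some }w\in\ker(g)\}
\]
is a filter, and $\dim D^I/\F\leq\dim V$.

If $\dim V<\card(D)^{\aleph_0}$, there are finitely many countably complete ultrafilters on $I$ such that a subset of $I$ lies in the support of a member of $\ker(g)$ exactly when it belongs to none of them. If $\dim V<\card(D)$, they are $\card(D)^+$-complete. Thus $\ker(g)$ has an element of cofinite support if $\card(I)$ is less than every uncountable measurable cardinal in the first case, or less than every measurable cardinal $>\card(D)$ in the second.
\end{theorem}

\begin{proof}
By Lemma~\ref{L.supp}, $\F$ is a filter. Every element of $\ker(g)$ vanishes on a member of $\F$, so $D^I/\F$ is a quotient of $D^I/\ker(g)$. This gives the inequality. The remaining assertions follow from Proposition~\ref{P.module}, applied to $M=D^I/\F$, and \eqref{d.D}.
\end{proof}

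The map $D^\omega\to D^\omega/\U$, for $\U$ nonprincipal, shows that the bound $\card(D)^{\aleph_0}$ is exact. So is the bound $2^{\card(D)}$. To see this, take $I=D\cup\{\infty\}$, with $(x_c,y_c)=(c,1)$ for $c\in D$ and $(x_\infty,y_\infty)=(1,0)$. The supports of $x$ and $y$ cover $I$, yet every element of $Dx+Dy$ has a zero.

For a field $k$, the first assertion implies that a subspace of $k^I$ of codimension $<2^{\card(k)}$ containing no unit lies in a maximal ideal. In codimension one, this is the Gleason--Kahane--\.Zelazko property, studied algebraically in \cite{RS}.

\subsection{Bimodules}
Now let the $A_i$ and $B$ be $(D,D)$-bimodules with balanced $D$-bilinear multiplications, and $f:A=\prod_IA_i\to B$ a surjection respecting this structure. In \cite[\S6]{B}, Bergman obtains a factorization theorem when $B$ is finite-dimensional on both sides. He asks whether one side would do, or even the ascending chain condition on subbimodules. The answers are yes and no.

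\begin{proposition}\label{P.bimod}
\textup{(i)} If $B/Z(B)$ has dimension $<\card(D)^{\aleph_0}$ on one side, then \eqref{d.factor} holds. If that dimension is $<\card(D)$, the $\U_m$ can be taken $\card(D)^+$-complete.

\textup{(ii)} There is an example with $D$ commutative and $I=\omega$ in which $B$ has length $2$ as a bimodule, but \eqref{d.factor} fails.
\end{proposition}

\begin{proof}
(i) By symmetry, assume the side is the left. Let $N=\{a\in A\mid f(Aa)=0\}$. Since $x(ua)=(xu)a$ for $u\in D^I$, this is a left $D^I$-submodule, and $M=A/N$ is a quotient of the left vector space $B/Z(B)$. As $A(e_JA)=(e_JA)A$, we have $e_JM=0$ if and only if $f(e_JA)\subseteq Z(B)$. So the filter of $M$ is again $\F_f$. Apply Proposition~\ref{P.module}, \eqref{d.D} and \eqref{d.CRT}.

(ii) Given a field $E$ with automorphisms $\tau_n$ $(n\in\omega)$, adjoin indeterminates $p_y,q_y$ for each $y\in E^\omega$, and extend the automorphisms by $\tau_n(p_y)=q_y+y_n$ and $\tau_n(q_y)=p_y$. Start with $\mathbb Q$ and iterate $\omega_1$ times, taking unions at limit stages. We get a field $D$ in which, for every $y\in D^\omega$, there are $p,q$ with
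\[
y_n=\tau_n(p)-q=\tau_n^2(q)-q\quad\text{for all }n.
\]
Form the skew polynomial ring in which $ct=t\,\tau_n(c)$ for $c\in D$, and let $A_n=(t)/(t^3)$. Let $f$ be the natural map onto an ultraproduct $B=A/\U$, with $\U$ nonprincipal. Then $B=tD'\oplus t^2D'$, where $D'$ is the field $D^\omega/\U$. For $x\in D'$ and $y,p,q$ as above,
\[
p(tx)-(tx)q=t\,yx,\qquad q(t^2x)-(t^2x)q=t^2yx.
\]
So both summands are simple bimodules. But $Z(B)=t^2D'$ and $\F_f=\U$, so \eqref{d.factor} fails.
\end{proof}

\section{Comparing $B/Z(B)$ with a reduced power}\label{S.further}

Return to \eqref{d.f}, with $R=k$ an infinite field. The obvious homomorphism having a given filter $\F$ is $k^I\to k^I/\F$. One may hope that its image is always the smallest possible, that is, that
\begin{equation}\label{d.ineq}
\dim B/Z(B)\ \geq\ \dim k^I/\F_f.
\end{equation}
This would extend Bergman's theorem to all dimensions in a single formula, and Magidor's example does not contradict it. However, ZFC does not decide it. We shall use Laver's theorem \cite{L} that a supercompact cardinal $\kappa$ can be made \emph{indestructible}, in the sense that it remains supercompact after any $\kappa$-directed closed forcing.

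\begin{theorem}\label{T.indep}
\textup{(i)} The inequality \eqref{d.ineq} holds whenever $\dim B/Z(B)<\card(k)^{\aleph_0}$. If $V=L$, it holds without restriction.

\textup{(ii)} Let $\kappa$ be an indestructible supercompact cardinal, $\lambda=2^\kappa$, and $\card(k)<\kappa$. Then there is an $f$ as in \eqref{d.f}, with all algebras commutative and associative, such that $Z(B)=0$ and $\dim B=\lambda$, while $\dim k^I/\F_f\geq2^\lambda$.
\end{theorem}

\begin{proof}
(i) Apply Proposition~\ref{P.module} to $B/Z(B)$. If $U$ is finite, then \eqref{d.ineq} follows from part (i) of that proposition and \eqref{d.CRT}. This covers the case $\dim B/Z(B)<\card(k)^{\aleph_0}$, and the case where $\|\F_f\|$ is finite. If $V=L$ and $\mu=\|\F_f\|$ is infinite, Theorem~\ref{T.val}(iii) gives $\dim B/Z(B)\geq\card(k)^\mu\geq\dim k^I/\F_f$.

(ii) Recall that when $\kappa$ is supercompact, every proper $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Let $\Theta$ be the power set of $\lambda$, and $I=\{0,1\}^\Theta$. Let $P$ be the set of partial functions $\Theta\to\{0,1\}$ of cardinality $<\kappa$, ordered by extension. This forcing is $\kappa$-directed closed, and since $\kappa^{<\kappa}=\kappa$, its antichains have cardinality $\leq\kappa$. For $p\in P$ let $[p]=\{i\in I\mid p\subseteq i\}$. All these sets are formed in the ground model.

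In a generic extension by $P$, the sets $[p]$ with $p$ in the generic filter generate a proper $\kappa$-complete filter on $I$. By indestructibility, there is a name $\dot W$ for a $\kappa$-complete ultrafilter extending it. Back in the ground model, let
\[
\G=\{J\subseteq I\mid\text{every condition forces }J\in\dot W\}.
\]
This is a $\kappa$-complete filter. Call $J$ \emph{positive} if $I-J\notin\G$, that is, if some condition forces $J\in\dot W$. Each $[p]$ is positive. Disjoint positive sets are forced into $\dot W$ by incompatible conditions, so
\cond{d.cc}{every family of pairwise disjoint positive sets has cardinality $\leq\kappa$.}

For $\alpha<\lambda$, define $i_\alpha\in I$ by letting $i_\alpha(\xi)=1$ if and only if $\alpha\in\xi$. The sets $[p]$ with $p\subseteq i_\alpha$ are positive, and are closed under intersections of fewer than $\kappa$ members. So they lie, together with $\G$, in a $\kappa$-complete ultrafilter $\U_\alpha$. The set $I_\xi=\{i\mid i(\xi)=1\}$ belongs to $\U_\alpha$ exactly when $\alpha\in\xi$. Hence the $2^\lambda$ elements $e_{I_\xi}$ are distinct modulo $\F=\bigcap_\alpha\U_\alpha$. As $\card(k)<2^\lambda$, we get $\dim k^I/\F\geq2^\lambda$.

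Let each $A_i$ be the algebra $\bigoplus_\lambda k$ of finitely supported functions $\lambda\to k$. For $a\in A$ and $\alpha<\lambda$, the function $i\mapsto a_i(\alpha)$ is constant on a member of $\U_\alpha$, because $\card(k)<\kappa$. Call that constant $f(a)(\alpha)$. This defines a homomorphism $f$ onto a subalgebra $B$ of $k^\lambda$ containing $\bigoplus_\lambda k$. Thus $Z(B)=0$ and $\dim B\geq\lambda$. Also $f(e_JA)=0$ exactly when $J$ lies in no $\U_\alpha$, so $\F_f=\F$.

To bound $\dim B$ above, fix $a\in A$. For $n\in\omega$ and $\alpha<\lambda$, let $J_{n,\alpha}$ be the set of $i$ such that $\alpha$ is the $n$th member of the finite set $\supp(a_i)$. If $f(a)(\alpha)\neq0$, then $\bigcup_nJ_{n,\alpha}\in\U_\alpha$. So some $J_{n,\alpha}$ lies in $\U_\alpha$, and is therefore positive. For fixed $n$ the sets $J_{n,\alpha}$ are pairwise disjoint. By \eqref{d.cc}, then, $f(a)$ has support of cardinality $\leq\kappa$. Hence $\card(B)\leq\lambda^\kappa=\lambda$.
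\end{proof}

I do not know whether \eqref{d.ineq} can fail when $\card(I)$ is less than every uncountable measurable cardinal.

\end{document}
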